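\documentclass[a4paper,10pt]{amsart}
\usepackage{geometry,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem*{undefinition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\bbT}{\mathbb T}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fy}{\mathfrak y}
\newcommand{\ii}{\mathfrak i}
\newcommand{\rb}{\overline\rho}
\newcommand{\Qb}{\overline Q}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
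\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Quantitative level lowering through faithfulness modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moakher's theorem for weight two Hilbert modular
forms: on a quaternion algebra, the cohomological and ring-theoretic congruence
modules agree, and their length drops by a Tamagawa exponent when a place is
added to the discriminant. We deduce both statements from the faithfulness of
the Hecke action modulo $p$, which passes from the minimal level to higher
levels by a comparison of socles. The proof does not use the reduction of
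Jacobians or the Wiles defect, and it removes the hypothesis that the
discriminant contains non-trivial places.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ribet and Takahashi \cite{RT} determined how the degree of the parametrization
of an elliptic curve by a Shimura curve changes when two primes move from the
level into the discriminant. At a non-Eisenstein prime, its valuation drops by
the sum of the two Tamagawa exponents. Pollack and Weston \cite{PW} conjectured
a similar formula for congruence numbers, one prime at a time, and called it
quantitative level lowering. B\"ockle, Khare and Manning \cite{BKM2} obtained
such formulas for Hecke algebras that are not complete intersections, by
computing Wiles defects. Moakher \cite{Moa} combined the methods of \cite{RT}
and \cite{BKM2} to treat Hilbert modular forms. This article gives a simpler
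proof of his theorem.

Let $F$ be a totally real field and $p$ an odd prime unramified in $F$. Let $\f$
be a Hilbert newform of parallel weight $2$, level $\fn$ prime to $p$ and
nebentypus $\psi$. Let $\rho_\f\colon G_F\to\GL_2(\cO)$ be its Galois
representation, where $\cO$ is the ring of integers of a large finite extension
$E/\mathbb Q_p$, with uniformizer $\varpi$ and residue field $k$. Throughout we
make the assumptions of \cite{Moa} on the reduction $\rb$:
\begin{enumerate}
\item[(a)] $\rb(G_F)$ contains a conjugate of $\SL_2(\mathbb F_p)$;\footnote{The
further condition for $p=5$ in \cite{Moa} is automatic, as $[F(\zeta_5):F]=4$.}
\item[(b)] if $q_v\equiv-1\bmod p$ and $\rb|_{G_v}$ is absolutely irreducible,
then so is $\rb|_{I_v}$.
\end{enumerate}
A set $Q$ of places at which $\f$ is Steinberg determines a quaternion algebra,
a module $M_Q$ of automorphic forms on it, and a local Hecke algebra $\bbT^Q$
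with an augmentation $\lambda_\f\colon\bbT^Q\to\cO$ (see \S\ref{setting}).

\begin{undefinition}
A place $v$ is \emph{trivial} if $\rb|_{G_v}$ is unramified and $\rb(\Frob_v)$
is scalar. For $v\in Q$, let $c_v$ be the largest $n$ such that
$\rho_\f\bmod\varpi^n$ is unramified at $v$. With
$\mathfrak p=\ker\lambda_\f$, the \emph{congruence module} of an $\cO$-free
$\bbT^Q$-module $X$ is
\[
\Psi_{\lambda_\f}(X)=\operatorname{coker}\big(X[\mathfrak p]\to
(X/\mathfrak pX)/\mathrm{torsion}\big).
\]
\end{undefinition}

\begin{maintheorem}\label{thm1}
The quotient $\End_\cO(M_Q)/\bbT^Q$ is torsion free. Moreover, $\bbT^Q$ is
Gorenstein if and only if $M_Q$ is free over $\bbT^Q$, if and only if no place
of $Q$ is trivial.
\end{maintheorem}

The equivalences are \cite[Theorem 1]{Moa}. The main theorem is the following.

\begin{maintheorem}\label{thm2}
For every set $Q$ of places at which $\f$ is Steinberg,
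\[
\Psi_{\lambda_\f}(\bbT^Q)\cong\Psi_{\lambda_\f}(M_Q).
\]
If $Q=\Qb\sqcup\{v\}$, then
$\ell_\cO(\Psi_{\lambda_\f}(M_{\Qb}))=\ell_\cO(\Psi_{\lambda_\f}(M_Q))+c_v$.
\end{maintheorem}

In \cite[Theorem 2]{Moa} this is proved when $Q$ and $\Qb$ contain a set $Q_0$
of one or two non-trivial places, according to the parity of $[F:\mathbb Q]$.
We need no such set. Two later works are related. Iyengar, Khare and Manning
\cite{IKM2} reprove and refine \cite{BKM2} by computing congruence ideals of
local deformation rings. For semistable elliptic curves over $\mathbb Q$, Hamidi
\cite{Ham} compares Shimura degrees with congruence numbers through multiplicity
one, allowing one trivial prime in the discriminant.

\subsection*{Strategy of the proof}
We prove a single statement: the deformation ring $R$ acts faithfully on the
cohomology \emph{modulo $\varpi$} (Theorem \ref{faithful}). A module over an
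Artinian local ring is faithful as soon as the socle acts faithfully. When the
level is raised at one place, from a ring $R'$ to a ring $R$, Ihara's lemma
provides an ideal of $R/\varpi$ which is isomorphic to $R'/\varpi$ and acts
faithfully. The two local deformation rings at that place are Gorenstein, so the
socles of $R/\varpi$ and $R'/\varpi$ have the same dimension. The ideal therefore
contains the whole socle. The singularities at $Q$ play no role in this step.

Next, the length of a congruence module is the valuation of the denominator of
the idempotent attached to $\f$, and denominators are preserved by embeddings
with torsion-free cokernel. The two halves of Theorem \ref{thm2} come from two
such embeddings: $\bbT^Q\to\End(M_Q)$, and the map
$\bbT^Q\to\mathrm M_2(\bbT^{\Qb})$ given by multiplication by the monodromy at
$v$. This replaces the cotangent spaces, Wiles defects, Gr\"obner bases,
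character groups, Shimura degrees and Ribet's exact sequence used in \cite{Moa}.

Besides the basic theory of Hilbert modular forms, we quote Ihara's lemma, the
structure of local deformation rings, the presentation of global rings over
local ones, the existence of minimal lifts, and the patching construction at the
minimal level. We use no result of \cite{Moa}.

Several ideas are borrowed. Faithfulness at the minimal level is essentially
Manning's theorem \cite[Theorem 1.2]{Man}. We reprove it by his class group
argument, replacing his toric computations by Kummer theory on Kisin's
resolution \cite[\S2.6]{Kis}. It is suggested in \cite{Man,MS} that Ihara's
lemma should carry such information to other levels. The level raising maps are
those of Ribet \cite{Rib} and Wiles \cite{Wil}; in \cite{Dia,IKM1} they are
combined with a numerical criterion. Lemma \ref{socle} takes the place of that
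criterion, and is close in spirit to the socle argument in its proof
\cite{dSRS}. The link between saturation of the Hecke algebra and equality of
congruence modules appears in \cite{ARS,BKM1}.

\subsection*{Notation}
For a finite place $v$, we write $\cO_v$, $\varpi_v$ and $q_v$ for the integers
of $F_v$, a uniformizer and the size of the residue field. We write
$I_v\subset G_v$ for the inertia and decomposition groups, $\Frob_v$ for an
arithmetic Frobenius, and, if $v\nmid p$, $\sigma_v\in I_v$ for a lift of a
generator of the $\mathbb Z_p$-quotient. The cyclotomic character is $\epsilon$,
and $\rho_{I_v}$ denotes coinvariants. A submodule is \emph{saturated} if the
quotient is $\varpi$-torsion free. We enlarge $\cO$ freely, which does not
affect the theorems.

\section{Quaternionic forms and Hecke algebras}

\subsection{Setting}\label{setting}
Let $D$ be the quaternion algebra over $F$ ramified at the finite places in $Q$
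and at all, or all but one, of the infinite places. Fix an auxiliary place
$v_0\nmid p\fn$ of large norm with $q_{v_0}\not\equiv1\bmod p$, such that
$\rb(\Frob_{v_0})$ is not scalar, the ratio of its eigenvalues is not
$q_{v_0}^{\pm1}$, and $\rho_\f(\Frob_{v_0})$ has distinct
eigenvalues.\footnote{Let $c$ be a complex conjugation. By (a) there is
$h\in G_{F(\zeta_p)}$ with $\rb(h)$ unipotent and $\tr\rb(ch)\neq0$. Apply
Chebotarev's theorem to $ch$. The last condition excludes a set of density zero,
since $\f$ is not CM.}
Every lift of $\rb$ is unramified at $v_0$.

Write $\fn=\prod v^{n_v}$. The level $K$ is $\Gamma_0(v^{n_v})$ or
$\Gamma_1(v^{n_v})$ at $v\notin Q\cup\{v_0\}$, according as $\psi$ is unramified
or ramified at $v$. It is maximal at $Q$, and at $v_0$ it consists of the
matrices that are upper unipotent modulo $v_0$. Consider $H^0$ of the Shimura
set, or $H^1$ of the Shimura curve, of level $K$ with coefficients in $\cO$. It
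carries the operators $T_v,S_v$ for $v\nmid p\fn v_0$ and $U_v$ for
$v\mid\fn v_0$. For $v\in Q$, $U_v$ is the action of a uniformizer of $D_v$. The
form $\f$, with a choice of $U_{v_0}$-eigenvalue, gives a system of eigenvalues
$\lambda_\f$. Put $\alpha_v=\lambda_\f(U_v)$. Let $H_Q$ and $\bbT^Q$ be the
localizations of the cohomology and of its Hecke algebra at the maximal ideal
containing $\ker\lambda_\f$.

The following facts are standard; see \cite{Car}, \cite[\S\S2, 4]{Man} and
\cite[\S2]{MS}. There is a lift $\rho_\bbT$ of $\rb$ to the reduced subalgebra
of $\bbT^Q$ generated by the $T_v$ and $S_v$, in which $\Frob_v$ has
characteristic polynomial $X^2-T_vX+q_vS_v$. In the definite case we put
$M_Q=H_Q$. In the indefinite case $H_Q=\rho_\bbT(-1)\otimes M_Q$, so that
$H_Q\cong M_Q^2$. The $\bbT^Q$-module $M_Q$ is isomorphic to its $\cO$-dual. It
is free over the group algebra $\Lambda\subset\bbT^Q$ of the Sylow $p$-subgroup
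of $F^\times\backslash\mathbb A_{F,f}^\times/(K\cap\mathbb A_{F,f}^\times)$.
Hence $H_Q\otimes_\Lambda\cO$ is isomorphic to the submodule of $H_Q$ with
central character $\psi_0$, the prime-to-$p$ part of $\psi$.

\subsection{Local--global compatibility}
Let $\g$ be a newform of parallel weight $2$ lifting $\rb$, with local component
$\pi_v$ at $v\nmid p$. Let $\sw_v$ be the Swan conductor of $\rb|_{G_v}$, which
is also that of $\rho_\g|_{G_v}$. Let $P_v$ be the characteristic polynomial of
$\Frob_v$ on $(\rho_\g)_{I_v}$; its roots are units. By \cite{Car} and the theory
of newvectors \cite{Cas}, $\pi_v$ has conductor exponent $\sw_v+2-\deg P_v$, and
\begin{equation}\label{newvector}
\pi_v^{\Gamma_1(v^n)}\cong\overline E[U_v]\big/\big(U_v^{\,n-\sw_v-1}P_v(U_v)\big)
\qquad(n>\sw_v).
\end{equation}
The same holds for twists of $\pi_v$ by characters. For $v\mid\fn$, either
$\alpha_v$ is a unit and $n_v=\sw_v+1$, or $\alpha_v=0$ and $n_v=\sw_v+2$. In the
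second case $U_v=0$ in $\bbT^Q$.

By \eqref{newvector}, Jacquet--Langlands and multiplicity one, $M_Q[1/p]$ is free
of rank one over $\bbT^Q[1/p]$, and $\lambda_\f$ is the projection onto a direct
factor $E$ of $\bbT^Q[1/p]$. If $Q=\Qb\sqcup\{v\}$, then $\bbT^Q$ is the $v$-new
quotient of $\bbT^{\Qb}$.

\begin{remark}
In \cite{Moa} only the $U_v$ with $v$ in the set $\Sigma_\uni$ below are
adjoined. The other $U_v$ with $v\mid\fn$ do not enlarge the algebra: each is
zero, or a square root of a central operator, or the eigenvalue of $\Frob_v$ on
the free rank one module $(\rho_\bbT)_{I_v}$. Including them and $U_{v_0}$ makes
explicit the choices of eigenvalues behind the generic rank one property and the
fixed signs at $Q$ in \cite{Moa}.
\end{remark}

\subsection{Level structures}\label{levels}
We divide the places $v\mid\fn$ outside $Q$ into three sets:
\begin{itemize}
\item $\Sigma_\uni$, where $\alpha_v\ne0$ and $\rb$ is unramified;
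\item $\Sigma_\square$, where $\alpha_v=0$ and $\rb|_{G_v}$ is reducible;
\item $\Sigma_{\min}$, where either $\alpha_v\neq0$ and $\rb$ is ramified, or
$\rb|_{G_v}$ is irreducible.
\end{itemize}
Put $P=\Sigma_\uni\cup\Sigma_\square$. For $v\in\Sigma_\square$, choose a
character $\theta_v$ of $G_v$, of order prime to $p$, with
$(\rb\otimes\theta_v)_{I_v}\neq0$. For other $v$ put $\theta_v=1$. Let
$d_v=\dim(\rb\otimes\theta_v)_{I_v}$, and let $m_v$ be the conductor exponent of
$\rb\otimes\theta_v$.

Take the part of the cohomology with central character $\psi_0$, localize it as
above using only the operators away from $P$, and pass to the direct limit over
all levels at $P$. On the resulting module $\mathcal H$, twist the action of
$\GL_2(F_v)$ by $\theta_v\circ\det$ for each $v\in P$. For $\Sigma\subset P$,
let $H(\Sigma)\subset\mathcal H$ consist of the vectors that are
\begin{itemize}
\item fixed by $\Gamma_1(v^{m_v})$, for $v\in P\setminus\Sigma$;
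\item fixed by $\Gamma_1(v)$ and in the summand where $U_v-\alpha_v$ is
topologically nilpotent, for $v\in\Sigma\cap\Sigma_\uni$;
\item fixed by $\Gamma_1(v^{m_v+d_v})$ and killed by $U_v$, for
$v\in\Sigma\cap\Sigma_\square$.
\end{itemize}

\begin{lemma}\label{twist}
The Hecke modules $H(P)$ and $H_Q\otimes_\Lambda\cO$ are isomorphic.
\end{lemma}

\begin{proof}
As submodules of $\mathcal H$, they differ only in the conditions at those
$v\in\Sigma_\square$ where $\theta_v$ has conductor exponent $c>0$. In the
Kirillov model of any $\pi_v$ that occurs, both conditions define lines by
\eqref{newvector}, and these are spanned by $\theta_v^{-1}1_{\cO_v^\times}$ and
$1_{\cO_v^\times}$. The two operators
$\sum_{b\in(\cO_v/\varpi_v^c)^\times}\theta_v^{\pm1}(b)\mat1{b/\varpi_v^c}01$
preserve $\mathcal H$ and map these lines to each other. On either line their
composite is a product of two Gauss sums, equal to the unit $\pm q_v^c$.
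\end{proof}

Let $v\in P\setminus\Sigma$, and let $\Pi\subset\mathcal H$ be defined by the
conditions for $H(\Sigma)$ at the places other than $v$. It is a smooth
representation of $\GL_2(F_v)$ with central character $\chi=\psi_0\theta_v^2$.
Put $\Pi_n=\Pi^{\Gamma_1(v^n)}$ and $w_n=\mat01{\varpi_v^n}0$. We use two known
properties of $\Pi$.

\smallskip\noindent\textbf{Ihara's lemma.}
\emph{$\Pi/\varpi$ has no nonzero vector fixed by $\SL_2(F_v)$.}
Such a vector would give a one-dimensional subrepresentation. These are excluded
by strong approximation in the definite case, by \cite{Rib} for modular curves,
and, under (a), by \cite[Theorem 1.1 and \S1.1.1]{MS} for Shimura curves.

\smallskip\noindent\textbf{Duality.}
\emph{There is a bilinear form on $\Pi[1/p]$ with $(gx,gy)=\chi(\det g)(x,y)$
such that, for $n\ge m_v$,
\[
\langle x,y\rangle_n=[\Gamma_0(v^{m_v}):\Gamma_0(v^n)]\,(x,w_ny)
\]
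is a perfect pairing on $\Pi_n$ for which the Hecke operators are self-adjoint.}
This is Poincar\'e duality on the quotient of the Shimura set or curve by the
centre, with coefficients in a local system of rank one, modified as usual by
$\psi_0\circ\mathrm{Nrd}$ and the Atkin--Lehner elements (compare
\cite[\S4]{Man}).

\section{Galois deformation theory and faithfulness}

\subsection{A criterion for faithfulness}
The \emph{type} of a Cohen--Macaulay local ring is the dimension of the socle of
its quotient by any system of parameters. Type one means Gorenstein. A completed
tensor product of flat Cohen--Macaulay $\cO$-algebras is Cohen--Macaulay, and
its type is the product of the types \cite[1.2.16, 1.2.19, 2.1.7]{BH}.

\begin{lemma}\label{socle}
Let $A$ and $A/I$ be Cohen--Macaulay local rings of the same dimension $h$ and
the same type, and let $\Delta\in A$ satisfy $\Delta I=0$. Let
$\fy=(y_1,\dots,y_h)$ be a proper ideal and $V$ an $A/\fy$-module of finite
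length. If $\Ann_A(\Delta V)=\fy+I$, then $\Ann_A(V)=\fy$.
\end{lemma}

\begin{proof}
Suppose first that $B=A/\fy$ is Artinian. If $t\in B$ and $t\Delta$ kills $V$,
then $t\in IB$, so $t\Delta=0$. Thus $\Delta B\cong B/IB$ and
$\Delta B\cap\Ann_B(V)=0$. The socles of $B/IB$ and $B$ have the same dimension,
so $\Delta B$ contains the socle of $B$. Every nonzero ideal meets the socle,
whence $\Ann_B(V)=0$.

In general $J=\Ann_A(V)$ is $\fm_A$-primary and $\fy\subset J\subset\fy+I$. By
prime avoidance there is a system of parameters $y_i'\in y_i+\fm_AJ$. Let $\fy'$
be the ideal it generates. Nakayama's lemma gives $\fy'+I=\fy+I$. By the first
case $J=\fy'\subset\fy+\fm_AJ$, so $J=\fy$.
\end{proof}

\subsection{Local deformation rings}\label{local}
Let $R_v^\square$ carry the universal lift $\rho$ of $\rb|_{G_v}$ with
determinant $\epsilon\psi_0$. For $v\mid p$, let $R_v^{\mathrm{fl}}$ be its flat
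quotient. For $v\nmid p$, let $R_v^{\min}$ be the largest quotient over which
$(\rho\otimes\theta_v)_{I_v}$ is free of rank $d_v$. For $v\mid\fn v_0$ with
$\alpha_v\ne0$, put
\[
R_v^\uni=R_v^\square[[u-\alpha_v]]\big/\Fitt_0\big(\rho_{I_v}/(\Frob_v-u)\big).
\]
If $\rb$ is ramified at such a $v$, then $\rho_{I_v}$ is cyclic and
$R_v^\uni=R_v^{\min}$. For a fixed $v$ we abbreviate
\[
q=q_v,\quad s=\psi_0\theta_v^2(\varpi_v),\quad
\Phi=(\rho\otimes\theta_v)(\Frob_v),\quad N=(\rho\otimes\theta_v)(\sigma_v)-1.
\]

Let $v\in Q\cup\Sigma_\uni\cup\{v_0\}$. Then $\rb(I_v)$ is unipotent, and a lift
is a pair $(\Phi,N)$ with $\det\Phi=qs$, $\det(1+N)=1$ and
$\Phi(1+N)\Phi^{-1}=(1+N)^q$. The Fitting ideal is generated by the $2\times2$
minors of the $2\times4$ matrix $(X\,|\,N)$, where $X=\Phi-u$. With $u'=qs/u$,
the equations of $R_v^\uni$ are therefore
\begin{equation}\label{equations}
\begin{gathered}
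\det\Phi=qs,\qquad\tr\Phi=u+u',\qquad\tr N=\det N=0,\\
(\Phi-u')N=N(\Phi-u)=0,\qquad\Phi N=qN\Phi.
\end{gathered}
\end{equation}
Given the others, the last equation says that $(u^2-s)N=0$. We put
\[
\Delta_v=u^2-s,\qquad\ii_v=(\text{entries of }N)\subset R_v^\uni,\qquad
R_v^\st=R_v^\uni/(\Delta_v).
\]
If $v\in Q$ and $\rb$ is ramified at $v$, then $\ii_v=(1)$, $\Delta_v=0$ and
$R_v^\st=R_v^{\min}$.

\begin{proposition}\label{localrings}
The rings $R_v^{\mathrm{fl}}$ and $R_v^{\min}$ are power series rings over $\cO$
in $3+[F_v:\mathbb Q_p]$ and $3$ variables. For $v\nmid p$, $R_v^\square$ is a
flat complete intersection of relative dimension $3$. If
$v\in Q\cup\Sigma_\uni\cup\{v_0\}$ and $\rb$ is unramified at $v$, then:
\begin{enumerate}
\item If $v$ is not trivial,
$R_v^\uni\cong\cO[[u-\alpha_v,t_1,t_2,b]]/(b\Delta_v)$.
\item If $v$ is trivial, $R_v^\uni$ is Gorenstein, and $R_v^\st$ is a
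Cohen--Macaulay domain that is not Gorenstein. Both are flat of relative
dimension $3$.
\item $R_v^\uni/\ii_v$ is Gorenstein and finite free over $R_v^{\min}$. In
$R_v^\uni$ we have $\Ann(\Delta_v)=\ii_v$ and $\ii_v\cap(\Delta_v)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertions are in \cite[\S2.4]{CHT} and \cite[Theorem 2.5]{Sho}. When
$\rb|_{G_v}$ is irreducible, $R_v^{\min}=R_v^\square$ is smooth because (b) gives
$H^0(G_v,\mathrm{ad}^0\rb(1))=0$.

In (1), $X$ has a unit entry, so its image is a line $L$. Given $u$, there is one
parameter for $L$ and one for a map $X$ into $L$ of trace $u'-u$. There is one
parameter $b$ for a map $N$ into $L$ of trace zero. The remaining equation is
$b\Delta_v=0$.

In (2) we have $q\equiv1\bmod p$, since $\f$ is Steinberg at $v$ or $\psi$ has
ramification of $p$-power order there. After an unramified twist,
\eqref{equations} is the presentation of the ring $R_v^{\varphi\text{-uni}}$ in
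\cite[\S5.1]{BKM2}, whose Steinberg quotient is $R_v^\st$. The claims are then
\cite[Proposition 4.6]{BKM2}.

For (3), $R_v^\uni/\ii_v$ is a local factor of $R_v^{\min}[u]/(\det(\Phi-u))$. It
is a power series ring in case (1) and $\cO[[X]]/(\det X)$ in case (2). So it is
a Gorenstein domain, in which $\Delta_v\ne0$. Hence $t\Delta_v\in\ii_v$ implies
$t\in\ii_v$, and so $t\Delta_v=0$.
\end{proof}

\subsection{Global deformation rings}
For $\Sigma\subset P$ and $v\mid p\fn v_0$, let $R_v$ be $R_v^{\mathrm{fl}}$ if
$v\mid p$, $R_v^\st$ if $v\in Q$, $R_v^\uni$ if $v\in\Sigma\cap\Sigma_\uni$ or
$v=v_0$, $R_v^\square$ if $v\in\Sigma\cap\Sigma_\square$, and $R_v^{\min}$
otherwise. Take the universal ring for deformations of $\rb$ with determinant
$\epsilon\psi_0$ that are unramified outside $p\fn v_0$. Let $R(\Sigma)$ be its
base change along $\widehat\bigotimes R_v^\square\to\widehat\bigotimes R_v$. The
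presentation of global rings over local ones
\cite[Propositions 3.1.1 and 3.1.4]{Gee}, with the framing variables set to zero,
gives
\begin{equation}\label{presentation}
R(\Sigma)=A(\Sigma)/(y_1,\dots,y_h),\qquad
A(\Sigma)=\big(\widehat{\textstyle\bigotimes}R_v\big)[[x_1,\dots,x_g]],\qquad
\dim A(\Sigma)=h+1.
\end{equation}
The $y_i$ come from $(\widehat\bigotimes R_v^\square)[[x_1,\dots,x_g]]$, so they
do not depend on $\Sigma$ or $Q$.

The representation $\rho_\bbT$ is flat at $p$. By \eqref{newvector}, when
$\alpha_v\neq0$ the Fitting ideal of $(\rho_\bbT)_{I_v}/(\Frob_v-U_v)$ vanishes in
$\bbT^Q\otimes\overline E$, hence in $\bbT^Q$ and its quotients. For $v\in Q$,
$U_v^2$ is the action of the central element $\varpi_v$. Sending each $u$ to
$U_v$, we get a surjection
\begin{equation}\label{RtoT}
R(P)\twoheadrightarrow\bbT^Q\otimes_\Lambda\cO.
\end{equation}
In the same way $R(\Sigma)$ acts on $H(\Sigma)$. At $v\in P\setminus\Sigma$ this
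uses the conductor formula: $\pi_v\otimes\theta_v$ has a vector fixed by
$\Gamma_1(v^{m_v})$ exactly when $\rho_\g|_{G_v}$ is a point of $R_v^{\min}$.

\begin{theorem}\label{faithful}
For every $\Sigma\subset P$, the ring $R(\Sigma)/\varpi$ acts faithfully on
$H(\Sigma)/\varpi$.
\end{theorem}

We prove this by induction on $\Sigma$ in the next two subsections.

\subsection{The minimal level}
Let $\Sigma=\emptyset$. As in \S\ref{setting}, $H(\emptyset)$ is $M$ or $M^2$ for
a module $M$, and $M[1/p]$ is cyclic by \eqref{newvector}. Each $R_v$ is a
domain, and determines a component of a local lifting ring of fixed type. By
\cite[Corollary 3.1.7]{Gee}, $\rb$ has a modular lift of weight two and
determinant $\epsilon\psi_0$ on these components. The hypothesis on ordinary
lifts in that result is met by $\f$, which lies on the chosen components above
$p$. Thus $M\neq0$.

Taylor--Wiles--Kisin patching, in the self-dual form of \cite[\S4]{Man}, provides
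\begin{itemize}
\item a power series ring $R_\infty$ over $\widehat\bigotimes R_v$, a power
series ring $S$ over $\cO$ of the same dimension, a map $S\to R_\infty$, and a
surjection $R_\infty\otimes_S\cO\to R(\emptyset)$;
\item an $R_\infty$-module $M_\infty$, finite free over $S$, with
$R_\infty$-linear isomorphisms $M_\infty\otimes_S\cO\cong M$ and
$M_\infty\cong\Hom_S(M_\infty,S)$.
\end{itemize}
The construction applies unchanged to our level structure, which is a direct
summand cut out by characters of order prime to $p$ and by self-adjoint operators
$U_v$. Indeed, at each Taylor--Wiles level this summand is free over the group
ring of diamond operators, and self-dual by the pairing of \S\ref{levels}. One
includes the duality isomorphisms in the patching data.

\begin{lemma}\label{classgroup}
The ring $R_\infty$ is a normal Cohen--Macaulay domain, $\Cl(R_\infty)$ has no
$2$-torsion, and the canonical module $\omega$ of $R_\infty$ is isomorphic to
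$J^2$ for an ideal $J$.
\end{lemma}

\begin{proof}
By Proposition \ref{localrings}, $R_\infty$ is a power series ring over the
completed tensor product of the $R_v^\st$ at the $r$ trivial places of $Q$. In
each of these $u$ is a constant, and $R_v^\st$ classifies pairs $(X,N)$ with
\[
\operatorname{rank}(X\,|\,N)\le1,\qquad\tr X=(q-1)u,\qquad\tr N=0.
\]
Let $Y\subset(\mathbb P^1)^r\times\Spec R_\infty$ classify, for each such $v$, a
line containing the columns of $X$ and $N$. Before completion, $Y$ is a bundle of
affine spaces over $(\mathbb P^1_\cO)^r$. So $Y$ is regular. The map
$Y\to\Spec R_\infty$ is an isomorphism outside the loci $X=N=0$, which have
codimension $3$ in $Y$ and $4$ in $\Spec R_\infty$. Hence the Cohen--Macaulay
local ring $R_\infty$ is normal, and $\Cl(R_\infty)=\Pic(Y)$. By proper base
change,
\[
H^1(Y,\mu_2)=H^1((\mathbb P^1_k)^r,\mu_2)=k^\times/k^{\times2}.
\]
All these classes come from units, so the Kummer sequence gives $\Pic(Y)[2]=0$.

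Since $R_v^\uni$ is Gorenstein, the canonical module of $R_v^\st$ is
$\Ann(\Delta_v)=\ii_v$, which maps isomorphically onto $\ii_vR_v^\st$. Hence
$\omega\cong\prod_v\ii_vR_\infty$. Write $N=\mat xyz{-x}$. Then $x^2=-yz$, so
$(x,y)^2=y\,\ii_v$ with $y\ne0$. We take for $J$ the product of the $r$ ideals
$(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{faithful} for $\Sigma=\emptyset$]
The module $M_\infty$ is nonzero and maximal Cohen--Macaulay over the normal
domain $R_\infty$, so it is faithful and reflexive. Its rank is one, because its
fibre at a point of the support of $M[1/p]$ has dimension one. By faithfulness
$R_\infty$ is finite over $S$. Being Cohen--Macaulay, it is free over $S$, and
$\omega=\Hom_S(R_\infty,S)$.

Self-duality now reads $M_\infty\cong\Hom_{R_\infty}(M_\infty,\omega)$, so
$2[M_\infty]=[\omega]$ in $\Cl(R_\infty)$. By Lemma \ref{classgroup}, $M_\infty$
is isomorphic to the reflexive hull $J^{**}$. As $J^2\cong\omega$ is reflexive,
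$J\cdot J^{**}=J^2$. Therefore the evaluation map
$M_\infty\otimes\Hom_{R_\infty}(M_\infty,\omega)\to\omega$ is onto. In other
words, every $S$-linear form on $R_\infty$ is a sum of forms $t\mapsto\phi(tx)$
with $x\in M_\infty$ and $\phi\in\Hom_S(M_\infty,S)$.

If $t\in R_\infty$ kills $M/\varpi=M_\infty/\fm_SM_\infty$, all these forms send
$t$ into $\fm_S$. So $t\in\fm_SR_\infty$, and $t$ maps to zero in
$R(\emptyset)/\varpi$.
\end{proof}

\subsection{Raising the level}
Fix $v\in P\setminus\Sigma$. Put $H=H(\Sigma\cup\{v\})$, and let $R_v$ be the
local ring at $v$ for $\Sigma\cup\{v\}$. Let $I\subset R_v$ be $\ii_v$ if
$v\in\Sigma_\uni$, and $\ker(R_v^\square\to R_v^{\min})$ if
$v\in\Sigma_\square$. By Proposition \ref{localrings}, $R_v$ and $R_v/I$ are
Gorenstein and flat of relative dimension $3$, and $R_v/I$ is finite free over
$R_v^{\min}$.

\begin{proposition}\label{raising}
There is $\Delta\in R_v$ with $\Delta I=0$ such that $\Delta H$ is saturated in
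$H$ and is isomorphic, as an $R(\Sigma\cup\{v\})$-module, to
$H(\Sigma)\otimes_{R_v^{\min}}R_v/I$.
\end{proposition}

\begin{proof}
We use the representation $\Pi$ of \S\ref{levels} and drop the index $v$ from
$m_v,d_v,T_v,U_v$. Thus $H(\Sigma)=\Pi_m$. Let $\Tr\colon\Pi_n\to\Pi_m$ be the
trace, that is, $[\Gamma_0(v^m):\Gamma_0(v^n)]$ times the projector onto the
$\Gamma_1(v^m)$-invariants. Put $\eta=\mat100{\varpi_v}$. We have $U\eta=qs$ on
each $\Pi_n$, and $U=T-\eta$ on $\Pi_0$.

\smallskip\noindent\emph{The case $v\in\Sigma_\uni$.}
Take $\Delta=u^2-s$, and write $w=w_1$. The map $(x,y)\mapsto x+\eta y=x+wy$ from
$\Pi_0^2$ to $\Pi_1$ is injective modulo $\varpi$ by Ihara's lemma, because
$\SL_2(\cO_v)$ and its conjugate by $\eta$ generate $\SL_2(F_v)$. Hence
\[
\iota\colon\Pi_0[u]/(u^2-Tu+qs)\to\Pi_1,\qquad x+uy\mapsto x+Uy,
\]
is injective with saturated image. It carries $u$ to $U$. By duality,
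$(\Tr,\Tr w)\colon\Pi_1\to\Pi_0^2$ is onto. On $\Pi_1$ we have $w^2=s$ and
$U+w=\Tr w$, so
\[
U^2-s=U(U+w)-(U+w)w=U\Tr w-s\Tr.
\]
Thus $(U^2-s)\Pi_1$ is the image of $\iota$. Localizing at $(\varpi,u-\alpha_v)$
gives the claim.

\smallskip\noindent\emph{The case $v\in\Sigma_\square$.}
Put $n=m+d$. By \eqref{newvector}, $U$ is invertible on $\Pi_{n-1}$, and $\Pi_n$
is the orthogonal direct sum of $H=\ker U$ and a submodule on which $U$ is
invertible. The latter contains $\Pi_{n-1}$. Define $\iota\colon\Pi_m\to H$ by
\[
\iota=\eta^2-\eta T+qs\quad(d=2),\qquad\qquad\iota=\eta-qsU^{-1}\quad(d=1).
\]

The kernel $Z$ of $\iota\bmod\varpi$ is stable under $T$, respectively $U$, since
this operator acts on $\Pi_m$ through $R_v$. So $Z\subset\eta Z+\eta^2Z$.
Iterating, we see that $Z$ is fixed by all upper unipotent matrices. By
smoothness it is fixed by $\SL_2(F_v)$, so $Z=0$. Thus $\iota$ is injective with
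saturated image.

For $x\in H$ and $y\in\Pi_m$, we have $\iota y-\eta^dy\in\Pi_{n-1}$ and
$w_n\eta^d=\varpi_v^dw_m$. Hence
$\langle x,\iota y\rangle_n=s^d\langle\Tr x,y\rangle_m$. By duality
$\Tr\colon H\to\Pi_m$ is onto. It is therefore enough to find $\Delta$ which
kills $I$ and acts on $H$ as $\iota\circ\Tr$. We first find $\Delta$ which kills
$I$ and acts on $\Pi_m$ as $\Tr\circ\iota$, up to a unit of $R_v^{\min}$. There
are three possibilities for the action of $I_v$ on $\rb\otimes\theta_v$.

(i) \emph{It is trivial.} Then $d=2$, and $I$ is generated by the entries of $N$.
As $\tr N=-\det N\in I^2$, it is generated by the three coordinates of the
traceless part $N_0$. The tame relation gives $(\Ad\Phi-q)N_0\equiv0\bmod I^2$.
So $(\Ad\Phi-q+C)N_0=0$ for a $3\times3$ matrix $C$ with entries in $I$. Then
$\Delta=\det(\Ad\Phi-q+C)$ kills $I$, and
\[
\Delta\equiv(1-q)\big((q+1)^2-(\tr\Phi)^2/s\big)\bmod I.
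\]
On $\Pi_0$, the operators $\Tr$, $\Tr\eta$, $\Tr\eta^2$ equal $q(q+1)$, $qT$,
$T^2-(q+1)s$. Hence $\Tr\circ\iota=(q-1)((q+1)^2s-T^2)$, as required.

In the other two cases $d=1$, and $\Tr=q$ on $\Pi_m$. For the Petersson product,
$\Tr\eta$ is the adjoint of $s^{-1}U$. So on a newvector with $U$-eigenvalue $u$,
we have $\Tr\circ\iota=su^{-1}(|u|^2-q^2)$.

(ii) \emph{It is unipotent and not trivial.} The newvectors are Steinberg, so
$|u|^2=1$. We have $I=(\tau-2)$ with $\tau=\tr(1+N)$. The tame relation gives
$C_q(\tau)=\tau$, where $C_q$ is the polynomial with
$C_q(z+z^{-1})=z^q+z^{-q}$. The polynomial $\Delta=(C_q(\tau)-\tau)/(\tau-2)$ in
$\tau$ kills $I$, and $\Delta\equiv q^2-1\bmod I$.

(iii) \emph{It is the sum of the trivial character and a non-trivial one.} The
newvectors lie in ramified principal series, so $|u|^2=q$. The lift
$\rho\otimes\theta_v$ is a sum of two characters. Let $\zeta$ be the value at
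$\sigma_v$ of the residually unramified one. Then $\zeta^{q-1}=1$ and
$I=(\zeta-1)$. So $\Delta=1+\zeta+\dots+\zeta^{q-2}$ kills $I$, and
$\Delta\equiv q-1\bmod I$.

Rescale $\Delta$ by a unit so that $\Delta=\Tr\circ\iota$ on $\Pi_m$. Consider
the component of $H\otimes\overline E$ belonging to a newform $\g$. If $I$
vanishes at $\rho_\g$, this component lies in the image of $\iota$ by
\eqref{newvector}, and so $\Delta=\iota\circ\Tr$ on it. If not, $\Delta$ vanishes
at $\rho_\g$, and $\Tr$ vanishes on the component because $\g$ does not occur in
$\Pi_m$. Hence $\Delta=\iota\circ\Tr$ on $H$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{faithful}]
Assume the theorem for $\Sigma$. Put $A=A(\Sigma\cup\{v\})$,
$\fy=(\varpi,y_1,\dots,y_h)$ and $V=H/\varpi$. The rings $A$ and $A/IA$ differ
only in the Gorenstein factors $R_v$ and $R_v/I$, so they have the same dimension
and type. By Proposition \ref{raising}, the module $\Delta V$ and the ring
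$A/(\fy+IA)$ are obtained from $H(\Sigma)/\varpi$ and $R(\Sigma)/\varpi$ by the
finite free base change $R_v^{\min}\to R_v/I$. Hence $\Ann_A(\Delta V)=\fy+IA$.
Lemma \ref{socle} gives $\Ann_A(V)=\fy$, which is the theorem for
$\Sigma\cup\{v\}$.
\end{proof}

\section{Comparison of congruence modules}

\subsection{Two saturated embeddings}
We now vary $Q$, and write $A^Q$ for $A(P)$ and $B^Q$ for $R(P)/\varpi$. By
Theorem \ref{faithful}, Lemma \ref{twist} and \eqref{RtoT},
\begin{equation}\label{fibre}
B^Q=\bbT^Q\otimes_\Lambda k,\quad\text{and this ring acts faithfully on }
M_Q\otimes_\Lambda k.
\end{equation}
Recall that a map from a finite module to a finite free module over the local
ring $\Lambda$ is split injective if it is injective after $\otimes_\Lambda k$.

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{fibre}, $\bbT^Q\to\End_\Lambda(M_Q)$ is split injective over $\Lambda$.
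So $\bbT^Q$ is saturated in $\End_\cO(M_Q)$, and it is free over $\Lambda$.

As $\Lambda$ is Gorenstein, $\bbT^Q$ has the same type as $B^Q$, and hence as
$A^Q$ by \eqref{presentation}. By Proposition \ref{localrings}, this type is one
exactly when no place of $Q$ is trivial. In that case, an element of
$M_Q\otimes_\Lambda k$ not killed by the socle generates a copy of $B^Q$. This
copy is everything, since $M_Q$ and $\bbT^Q$ have the same rank over $\Lambda$.
So $M_Q$ is cyclic and faithful, that is, free. Conversely, if the self-dual
module $M_Q$ is free, then $\bbT^Q$ is Gorenstein.
\end{proof}

Let $Q=\Qb\sqcup\{v\}$ and $N=\rho_\bbT(\sigma_v)-1\in\mathrm M_2(\bbT^{\Qb})$.
The kernel of $\bbT^{\Qb}\to\bbT^Q$ vanishes on the $v$-new forms and $N$
vanishes on the $v$-old forms, so their product is zero.

\begin{proposition}\label{monodromy}
The map $\bbT^Q\to\mathrm M_2(\bbT^{\Qb})$, $t\mapsto tN$, is injective with
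saturated image.
\end{proposition}

\begin{proof}
The target is free over $\Lambda$. So it suffices to show that the induced map
$B^Q\to\mathrm M_2(B^{\Qb})$ is injective. Write
$A=A^{\Qb}=R_v^\uni\widehat\otimes C$, so that $A^Q=A/(\Delta_v)$. By
\eqref{presentation} and \eqref{fibre}, both Cohen--Macaulay rings are finite
free over $S=\cO[[y_1,\dots,y_h]]$. Since $R_v^\uni$ is Gorenstein, the canonical
module $\Hom_S(A,S)\cong R_v^\uni\widehat\otimes\omega_C$ is flat over
$R_v^\uni$. From $\Ann(\Delta_v)=\ii_v$ we get
\[
\Hom_S(A^Q,S)=\Hom_S(A,S)[\Delta_v]=\ii_v\Hom_S(A,S).
\]
Now let $t\in A$ satisfy $t\,\ii_v\subset\fm_SA$. By the last display, every
$S$-linear form on $A^Q$ sends $t$ into $\fm_S$. Hence $t$ maps to zero in
$A^Q/\fm_SA^Q=B^Q$.
\end{proof}

\subsection{Proof of the main theorem}
Let $e_Q\in\bbT^Q[1/p]$ be the idempotent of $\lambda_\f$. For $X=\bbT^Q$ or
$M_Q$, the module $e_QX$ is free of rank one over $\cO$, and
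$\Psi_{\lambda_\f}(X)=e_QX/(X\cap e_QX)$. So $\Psi_{\lambda_\f}(X)$ is cyclic,
and its length is the least integer $n$ with $\varpi^ne_QX\subset X$. By Theorem
\ref{thm1},
\[
\varpi^ne_QM_Q\subset M_Q\iff\varpi^ne_Q\in\bbT^Q.
\]
This gives $\Psi_{\lambda_\f}(\bbT^Q)\cong\Psi_{\lambda_\f}(M_Q)$.

Let $Q=\Qb\sqcup\{v\}$. The map of Proposition \ref{monodromy} sends $e_Q$ to
$(\rho_\f(\sigma_v)-1)\,e_{\Qb}$. The entries of $\rho_\f(\sigma_v)-1$ generate
the ideal $(\varpi^{c_v})$. Hence, for every integer $n$,
\[
\varpi^ne_Q\in\bbT^Q\iff\varpi^{n+c_v}e_{\Qb}\in\bbT^{\Qb}.
\]
Therefore
$\ell_\cO(\Psi_{\lambda_\f}(\bbT^{\Qb}))=\ell_\cO(\Psi_{\lambda_\f}(\bbT^Q))+c_v$.
Together with the first part, applied to $Q$ and to $\Qb$, this proves Theorem
\ref{thm2}.\qed

\end{document}
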